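\documentclass[11pt,reqno]{amsart}
\usepackage[textheight=620pt,textwidth=410pt]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A universal counting inequality]{A universal counting inequality for Riemannian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a closed orientable Riemannian surface of genus $g\geq2$ and volume entropy $h$ has at most $(g-1)e^{hT+12}$ primitive free homotopy classes of length at most $T$, for every $T>0$. Nothing is assumed on the curvature, area, diameter or systole. This extends Buser's bound for hyperbolic surfaces to all Riemannian metrics, and also to all filling geodesic currents. It is optimal up to a universal factor for every genus and every value of $hT$. For surfaces with boundary, we prove a sharp Riemannian analog of Bridgeman's orthospectrum identity.
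\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a closed connected orientable Riemannian surface of genus $g\geq 2$. By a \emph{curve} we mean an unoriented, non-trivial, primitive free homotopy class of loops. The length $\ell(\gamma)$ of a curve $\gamma$ is the least length of its representatives, and is attained by a closed geodesic. The length spectrum of $\Sigma$ is encoded by the counting function
\[
N(T):=\#\{\text{curves }\gamma\mid \ell(\gamma)\leq T\}.
\]

In hyperbolic geometry there are two kinds of results about this function. Asymptotic results concern one surface at a time, like Huber's theorem $N(T)\sim e^T/2T$ \cite{Hub59}. Uniform results hold for all surfaces and all lengths at once, and they are the ones needed when the metric or the genus varies. The basic one is due to Buser.

\begin{theorem*}[{\cite[Lemma 6.6.4 and Theorem 4.1.6]{Bus92}}]
If $\Sigma$ is hyperbolic, then for every $T>0$
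\[
N(T)\leq (g-1)\,e^{T+6}.
\]
\end{theorem*}

We want such a bound for every Riemannian metric. The scale is then no longer fixed by the curvature, and we fix it with the \emph{volume entropy}
\[
h(\Sigma):=\lim_{R\to\infty}\frac1R\log \operatorname{Area}B(o,R),
\]
where $B(o,R)$ is a ball in the universal cover $\tilde\Sigma$, see \cite{Man79}. It is positive, it equals $1$ for hyperbolic metrics, and it coincides with the critical exponent of $\pi_1\Sigma$ acting on $\tilde\Sigma$.

Entropy has already replaced curvature in several hyperbolic statements: in the $\log(2k-1)$ Theorem of \cite{ACCS96}, by Balacheff and Merlin \cite{BM23}, and in Basmajian's identity \cite{Bas93}, by Balacheff and Fisac \cite{BF23}. These results concern loops through a given point, or arcs ending on a given geodesic. For the whole length spectrum, the known estimates depend on further geometric data. Coornaert and Knieper \cite{CK02,CK04} proved that $N(T)$ is comparable to $e^{h(\Sigma)T}/T$ for large $T$, with constants depending on the metric. The entropy comparison theorems of Besson, Courtois, Gallot and Sambusetti \cite{BCGS17} involve the diameter and the hyperbolicity constant. For hyperbolic surfaces with boundary, Basmajian and Parlier \cite{BP26} give explicit bounds in terms of boundary length and width. Our main result is that genus and entropy suffice.

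\begin{theorem}\label{th:main}
Let $\Sigma$ be a closed orientable Riemannian surface of genus $g\geq2$. Then for every $T>0$
\[
N(T)\leq (g-1)\,e^{h(\Sigma)T+12}.
\]
Conversely, for every $g\geq2$ and $t>0$ there is a metric for which $N(t/h(\Sigma))\geq g\,e^{t-4}$.
\end{theorem}

So the largest possible value of $N(T)$ is known up to a universal factor, simultaneously in $g$ and in $h(\Sigma)T$. In particular the factor $1/T$ of the asymptotic results cannot appear in a uniform one. Equivalently, any $k$ distinct curves satisfy
\[
h(\Sigma)\cdot\max_{1\le i\le k}\ell(\gamma_i)\geq \log\frac{k}{g-1}-12 .
\]
This is a $\log(2k-1)$ Theorem in which the loops need neither share a base point nor be independent.

Since the constant is universal, the inequality passes to limits of metrics. Recall that a geodesic current $\mu$ on $\Sigma$ is \emph{filling} if its intersection number with every non-zero current is positive.

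\begin{corollary}\label{cor:currents}
Let $\mu$ be a filling geodesic current, let $N_\mu(T)$ be the number of curves $\gamma$ with $i(\mu,\gamma)\leq T$, and set $h(\mu):=\limsup_{T\to\infty}\frac1T\log N_\mu(T)$. Then $N_\mu(T)\leq(g-1)e^{h(\mu)T+12}$ for every $T>0$.
\end{corollary}

By the work of Martone and Zhang \cite{MZ19}, this applies to the length $\log(\lambda_1/\lambda_d)$ of a Hitchin representation into $\mathrm{PSL}(d,\mathbb R)$. The constant depends neither on the representation nor on $d$.

For arcs we can determine the best constant. Let $S$ be a compact connected orientable Riemannian surface with $\chi(S)<0$ and non-empty geodesic boundary. As in \cite{BF23}, let $S'$ be its double, and let $\mathcal O(S)$ be its orthospectrum, that is, the multiset of lengths of the non-trivial homotopy classes of oriented arcs relative to $\partial S$. When $S$ is hyperbolic, Bridgeman's identity \cite{Bri11} reads $\sum_{\ell\in\mathcal O(S)}\mathcal L(1/\cosh^2(\ell/2))=\pi^2|\chi(S)|$, where $\mathcal L$ is the Rogers dilogarithm.

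\begin{theorem}\label{th:arcs}
For every such surface $S$, with any number of boundary components,
\[
\sum_{\ell\in\mathcal O(S)}\frac{1}{1+e^{h(S')\ell}}\leq 3\,|\chi(S)|.
\]
The constant $3$ is optimal for every topological type.
\end{theorem}

This is the series that Balacheff and Fisac bound by $\sinh(h(S')\ell(\partial S)/2)$ when $\partial S$ is connected. It turns out to be bounded by the topology alone.

The paper is organized as follows. Section \ref{sec:free} proves the group-theoretic statement behind Theorem \ref{th:main}. For a group $G$ acting by isometries on a metric space, write $B_T(o):=\{x\in G\mid d(o,xo)\leq T\}$. The critical exponent is the infimum of the $s>0$ for which $\sum_{x\in G}e^{-s\,d(o,xo)}$ converges.

\begin{theorem}\label{th:cosets}
Let $G$ be a finitely generated free group or the fundamental group of a closed orientable surface of genus at least $2$. Suppose that $G$ acts by isometries on a metric space with finite critical exponent $\delta$. Let $o$ be a point and $T\geq0$.
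\begin{enumerate}
\item[(a)] The set $B_T(o)$ is covered by at most $42\,e^{\delta T}$ left cosets of cyclic subgroups.
\item[(b)] If $a\neq 1$ satisfies $\delta\, d(o,ao)<\log 2$, then $B_T(o)$ meets at most $448\,e^{\delta T}$ left cosets of the centralizer of $a$.
\end{enumerate}
\end{theorem}

For comparison, Coornaert's bound $\#B_T(o)\leq Ce^{\delta T}$ for geometric actions \cite{Coo93} has a constant depending on the action. The product theorems that started with Razborov \cite{Raz14,Saf11,But13,DS20} are uniform, but they give $\#B_T(o)\leq Ce^{2\delta T}$ when $B_T(o)$ lies in no cyclic subgroup. That exponent cannot be improved as long as one counts elements rather than cosets (Remark \ref{rem:cosets}).

In Section \ref{sec:closed} we combine Theorem \ref{th:cosets} with planar topology and with a crossing inequality of Hubard and Parlier \cite{HP25} to obtain Theorem \ref{th:main} and Corollary \ref{cor:currents}. Section \ref{sec:arcs} is independent of the others and proves Theorem \ref{th:arcs}.

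\section{A covering theorem for balls in free groups}\label{sec:free}

As in \cite{ACCS96}, the action is used only through a Patterson-type measure \cite{Pat76}, which the elements of $B_T(o)$ distort by a controlled factor. We first study such measures on a tree. We will show that the elements of bounded distortion lie on a small number of segments, along which they repeat periodically. The role of periodic words is the same as in \cite{Raz14,Saf11}.

\subsection{Notation and measures on trees}
Let $F$ be a finitely generated free group with a fixed basis, acting on the left on its Cayley tree $\mathcal T$. We identify vertices with reduced words and root $\mathcal T$ at $1$. A \emph{branch} at a vertex $v$ is a component of $\mathcal T\setminus\{v\}$. A \emph{cyclic coset} is a left coset of a possibly trivial cyclic subgroup. In $F$, as in a surface group, the centralizer of a non-trivial element is the unique maximal cyclic subgroup containing it.

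Let $\nu$ be a probability measure on $F$, and let $x\nu$ denote its push-forward by $x\in F$. For $\lambda\geq1$ set
\[
X_\lambda:=\{x\in F\mid x\nu\leq\lambda\nu\}.
\]

\begin{proposition}\label{prop:tree}
\begin{enumerate}
\item[(a)] The set $X_\lambda$ is covered by at most $42\lambda$ cyclic cosets.
\item[(b)] If $a\neq1$ and $a,a^{-1}\in X_\kappa$ for some $\kappa<2$, then $X_\lambda$ meets at most $448\lambda$ left cosets of the centralizer $A$ of $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a vertex a \emph{median} of $\nu$ if every branch at it has mass at most $1/2$. A median $p$ exists: take a vertex farthest from the root whose descendants, itself included, have mass greater than $1/2$. Replacing $\nu$ by $p^{-1}\nu$ conjugates all the sets $X_\lambda$. So we assume that $1$ is a median of $\nu$, and then $x$ is a median of $x\nu$.

\smallskip\noindent\emph{Step 1: a finite tree containing $X_\lambda$.}
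Set $\varepsilon=1/(7\lambda)$. Choose a vertex farthest from the root whose descendants have mass greater than $\varepsilon$, mark it, and delete these descendants. Repeat in the remaining tree as long as its mass exceeds $\varepsilon$. This marks a non-empty set $Z_0$ of at most $7\lambda$ vertices, and every component of $\mathcal T\setminus Z_0$ has mass at most $\varepsilon$.

Let $\mathcal H$ be the convex hull of $Z_0$, and let $Z$ be the union of $Z_0$ and the vertices of valence at least $3$ in $\mathcal H$. Then
\[
|Z|\leq 2|Z_0|\leq14\lambda ,
\]
and $\mathcal H\setminus Z$ consists of $|Z|-1$ open segments, which we orient arbitrarily.

Let $x\in X_\lambda\setminus Z$, and let $C$ be its component in $\mathcal T\setminus Z$. We have $x\nu(C)\leq\lambda\varepsilon=1/7$. Since $x$ is a median of $x\nu$, the complement of $C$ is not contained in one branch at $x$. This forces $x$ to lie on one of the open segments, say $(z,z')$. The complement of $C$ then consists of the two subtrees beginning at $z$ and at $z'$ and pointing away from $x$. Each has $x\nu$-mass at most $1/2$, so each has $x\nu$-mass at least $6/7-1/2>1/3$.

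Call a non-trivial reduced word $w$ \emph{heavy} if the set of reduced words beginning with $w$ has $\nu$-mass greater than $1/3$. We have shown that $X_\lambda\subset\mathcal H$, and that
\begin{equation}\label{eq:heavy}
x^{-1}z\text{ and }x^{-1}z'\text{ are heavy whenever }x\in X_\lambda\cap(z,z').
\end{equation}

\smallskip\noindent\emph{Step 2: proof of (a).}
Non-trivial prefixes of heavy words are heavy, and at most two letters are heavy. If two heavy words have the same first letter, then one is a prefix of the other, because a branch at $1$ has mass at most $1/2$.

Define the \emph{type} of $x\in X_\lambda\cap(z,z')$ as the first letter of $x^{-1}z'$. By \eqref{eq:heavy} it is a heavy letter, and $x^{-1}z$ begins with the other heavy letter. Call the set of elements of a given type on a given segment a \emph{class}. There are at most $2|Z|$ classes.

Let $x_1,x_2,x_3$ belong to one class, in this order from $z$ to $z'$. Set $u=x_1^{-1}x_2$ and $v=x_2^{-1}x_3$, so that the product $uv$ is reduced. The words $uv$ and $v$ are prefixes of $x_1^{-1}z'$ and $x_2^{-1}z'$. They are thus heavy with the same first letter, so $v$ is a prefix of $uv$. Likewise $(uv)^{-1}$ and $u^{-1}$ are prefixes of $x_3^{-1}z$ and $x_2^{-1}z$, so $u$ is a suffix of $uv$. Comparing lengths gives $uv=vu$.

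Hence the quotients of consecutive elements of a class all lie in one cyclic subgroup, and each class lies in a cyclic coset. Adding the points of $Z$, we cover $X_\lambda$ by at most $3|Z|\leq42\lambda$ cyclic cosets.

\smallskip\noindent\emph{Step 3: proof of (b).}
We first check that $1$ lies on the axis of $a$. Otherwise let $q$ be its projection to the axis, and $U$ the branch at $q$ containing $1$. The complement of $U$ lies in a branch at $1$, so $\nu(U)\geq1/2$. Then $\nu(a^{\pm1}U)\geq\nu(U)/\kappa>1/4$. This is impossible, as $U$, $aU$ and $a^{-1}U$ are disjoint. So $a$ is cyclically reduced.

Apply Steps 1 and 2 with $8\lambda$ in place of $\lambda$, so that now $|Z|\leq112\lambda$. Choose one element $x\in X_\lambda$ in each coset of $A$ that meets $X_\lambda$. As $a$ is cyclically reduced, we can choose $b\in\{a,a^{-1}\}$ such that the product $xb$ is reduced. The elements $xb,xb^2,xb^3$ belong to $X_{8\lambda}$. So the segment $\tau_x:=[xb,xb^3]$, which passes through $xb^2$, lies in $\mathcal H$.

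Suppose that $\tau_x$ contains a vertex $v\in Z$. Then $xb^{-1}x^{-1}v$ is the word $v$ with its last $|a|$ letters deleted. Thus $v$ determines $xb^{-1}x^{-1}$, and the pair $(v,b)$ determines $xA$. This case accounts for at most $2|Z|$ cosets.

Otherwise $\tau_x$ lies in one open segment, and two of $xb,xb^2,xb^3$ are in the same class. This class lies in a coset of a cyclic group containing a non-trivial power of $a$, so it lies in $xA$. Thus the class determines $xA$, which accounts for at most $2|Z|$ further cosets. The total is at most $448\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{th:cosets} via residual freeness}
The group $G$ is fully residually free \cite{Bau62,Bau67}: given finitely many non-trivial elements, some homomorphism to a finitely generated free group kills none of them. (Button \cite{But13} transfers product theorems to surface groups in the same way.) The set $B_T(o)$ is finite. Choose $\varphi:G\to F$ killing none of the non-trivial commutators $[x^{-1}y,x^{-1}y']$ with $x,y,y'\in B_T(o)$. For (b), require also that it kills neither $a$ nor any non-trivial $[x^{-1}y,a]$.

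Fix $s>\delta$. Let $\nu_0$ be the probability measure on $G$ with $\nu_0(y)$ proportional to $e^{-s\,d(o,yo)}$. The triangle inequality gives $x\nu_0\leq e^{s\,d(o,xo)}\nu_0$. So for $\nu=\varphi_*\nu_0$ and $\lambda=e^{sT}$ we have $\varphi(B_T(o))\subset X_\lambda$.

Consider the elements of $B_T(o)$ sent into a given cyclic coset of $F$, and let $x$ be one of them. By the choice of $\varphi$, their quotients $x^{-1}y$ commute pairwise. So these elements lie in a cyclic coset of $G$, and $B_T(o)$ is covered by at most $42e^{sT}$ cyclic cosets.

In case (b), we have $\kappa:=e^{s\,d(o,ao)}<2$ for $s$ close to $\delta$. Elements of $B_T(o)$ in distinct cosets of the centralizer of $a$ are sent to distinct cosets of the centralizer of $\varphi(a)$. So there are at most $448e^{sT}$ such cosets. Letting $s\to\delta$ proves both statements. \qed

\section{From free groups to closed Riemannian surfaces}\label{sec:closed}

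Let $G=\pi_1\Sigma$ act on $\tilde\Sigma$, and rescale the metric so that $h(\Sigma)=1$. An element is primitive if it generates a maximal cyclic subgroup, and curves correspond to conjugacy classes of such subgroups. We use two standard facts: maximal cyclic subgroups of $G$ are malnormal, and two non-commuting elements of $G$ generate a free group of rank $2$.

\subsection{Thin points and paths in an annulus}
For a primitive element $a$ set
\[
K_a:=\{p\in\tilde\Sigma\mid d(p,ap)\leq1/2\}.
\]
If two non-commuting elements moved a point $p$ by at most $1/2$, then $B_{n/2}(p)$ would have at least $3^n$ elements, which contradicts $h(\Sigma)=1$. Therefore
\begin{equation}\label{eq:margulis}
K_a\cap K_b=\emptyset\quad\text{unless } b=a^{\pm1}.
\end{equation}
In particular $xK_a\cap K_a=\emptyset$ unless $x\in\langle a\rangle$.

A point is \emph{thin} if it lies in some $K_a$. For each curve $\gamma$ fix a closed geodesic $c_\gamma$ of length $\ell(\gamma)$ representing it. We call $\gamma$ \emph{thin} if the lifts of $c_\gamma$ contain thin points, and \emph{thick} otherwise. Both kinds will be counted with the help of the next lemma, which rests on the fact that $\tilde\Sigma/\langle a\rangle$ is an open annulus.

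\begin{lemma}\label{lem:annulus}
Let $a\in G$ be non-trivial, let $m\geq1$, and let $\Pi$ be a piecewise geodesic path of length $L$ from a point of $\tilde\Sigma$ to its image by $a^m$.
\begin{enumerate}
\item[(i)] The image of $\Pi$ in $\tilde\Sigma/\langle a\rangle$ contains an embedded essential loop of length at most $L/m$. In particular $d(p,ap)\leq L/m$ for some $p\in\Pi$.
\item[(ii)] For every integer $k$ there is $n\equiv k \pmod m$ such that $\Pi\cap a^n\Pi\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
The path projects to a closed walk of winding number $m$ in a finite graph embedded in the annulus. Decompose this walk into embedded cycles and edges traversed back and forth. An embedded cycle has winding number $0$ or $\pm1$, so at least $m$ of the cycles are essential. This gives (i).

For (ii), identify $\tilde\Sigma$ with $\mathbb R^2$ so that $a$ is a horizontal translation. Consider the bi-infinite path $\hat\Pi=\bigcup_j a^{jm}\Pi$ and the smallest closed horizontal strip containing it. The path $\hat\Pi$ joins the two ends of the strip, while $a^k\hat\Pi$ lies in the strip and joins its two boundary lines. So they meet.
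\end{proof}

\subsection{Counting thin curves}
We begin with the loops based at one thin point. The difficulty is that a coset $b\langle a\rangle$ may contain many conjugacy classes of short loops. We show that this forces many other cosets to be short as well.

\begin{lemma}\label{lem:local}
Let $a$ be primitive, $A=\langle a\rangle$ and $o\in K_a$. The elements of $B_T(o)\setminus A$ represent at most $1792\,e^{T+1/4}$ conjugacy classes.
\end{lemma}

\begin{proof}
Let $W$ be the union of the $A$-translates of a minimizing segment $[o,ao]$. It is a path contained in $K_a$, and each of its points is within $1/4$ of $Ao$. By \eqref{eq:margulis}, the sets $xW$ for distinct cosets $xA$ are disjoint.

Let $D=AbA\neq A$ be a double coset meeting $B_T(o)$. By malnormality its elements are uniquely written as $a^iba^j$. Let $m=m(D)$ be the difference between the largest and the smallest exponent $i$ occurring in $D\cap B_T(o)$, and choose $b$ so that these exponents are $m$ and $0$. We claim that
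\begin{equation}\label{eq:J}
J:=\{i\in\mathbb Z\mid d(o,a^ibW)\leq T\}\quad\text{has at least }(m+1)/2\text{ elements.}
\end{equation}
Since $0\in J$, we may assume $m\geq2$. There are geodesic segments $P$ from $o$ to $bW$ and $Q$ from $a^{-m}o$ to $bW$, both of length at most $T$. Joining their endpoints inside $bW$ gives a path $\Pi$ from $a^{-m}o$ to $o$. Set
\[
f_1(p)=d(p,\{o,a^{-m}o\}),\qquad f_2(p)=d(p,bW).
\]
Then $f_1+f_2\leq T$ on $P\cup Q$, and $f_2=0$ on the rest of $\Pi$.

Let $0<k<m$. Lemma \ref{lem:annulus}(ii) gives $n\equiv k\pmod m$ and points $p,p'\in\Pi$ with $p'=a^np$. They are not both in $bW$, because $a^nbA\neq bA$. It follows that
\[
f_1(p')+f_2(p)\leq T\quad\text{or}\quad f_1(p)+f_2(p')\leq T.
\]
Indeed, this is clear if one of the points is in $bW$, and otherwise the two left-hand sides add up to at most $2T$. In the first case, since $f_2(p)=d(p',a^nbW)$, the set $J$ contains $n$ or $n+m$. In the second case it contains $-n$ or $-n+m$. So $J$ contains an integer congruent to $\pm k$ modulo $m$ for each $0<k<m$. Together with $0\in J$ this proves \eqref{eq:J}.

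For $i\in J$ the coset $a^ibA$ meets $B_{T+1/4}(o)$. Since $1/2<\log 2$, Theorem \ref{th:cosets}(b) gives
\[
\sum_D\frac{m(D)+1}{2}\leq448\,e^{T+1/4}.
\]
The set $B_T(o)$ is symmetric, so the exponents $j$ occurring in $D\cap B_T(o)$ lie in an interval of length $m(D^{-1})$. The conjugacy class of $a^iba^j$ depends only on $i+j$. So the number of classes is at most $\sum_D(m(D)+m(D^{-1})+1)\leq1792\,e^{T+1/4}$.
\end{proof}

The sets $K_a$ may be very long or disconnected. Nevertheless two base points in each of them are enough.

\begin{proposition}\label{prop:thin}
There are at most $4\cdot10^4\,(g-1)e^T$ thin curves of length at most $T$.
\end{proposition}

\begin{proof}
Call a curve \emph{short} if it is represented by an element $a$ with $K_a\neq\emptyset$. For such an $a$, let $K=K_a/\langle a\rangle$. This subset of the annulus $\tilde\Sigma/\langle a\rangle$ is compact, as one sees by comparing the metric of $\Sigma$ with a hyperbolic one. Every $p\in K$ lies on an essential geodesic loop $\omega_p\subset K$ of length at most $1/2$, and by Lemma \ref{lem:annulus}(i) this loop contains an embedded essential loop. By \eqref{eq:margulis}, $K$ projects injectively to $\Sigma$, and distinct short curves give disjoint images. So the short curves are simple and pairwise disjoint, and there are at most $3(g-1)$ of them.

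Fix a representative $a$ of a short curve, and identify its annulus with $\mathbb S^1\times\mathbb R$. Let $o_+$ and $o_-$ be points of $K$ of maximal and minimal height. Let $\gamma$ be another curve, of length at most $T$, such that a lift of $c_\gamma$ meets $K_a$. This lift is invariant under a primitive element $x\notin\langle a\rangle$ representing $\gamma$. Its image $c$ in the annulus passes through a point $p\in K$. It is unbounded, because the cosets $\langle a\rangle x^n$ are distinct. Say that $c$ is unbounded above, the other case being symmetric.

We claim that $c\cup\omega_p$ meets $\omega_{o_+}$. If not, we can join $\omega_p$ to the upper end of the annulus while avoiding $\omega_{o_+}$: follow $c$ until it is higher than $o_+$, then go up vertically. We can also join $\omega_{o_+}$ to the upper end while avoiding $\omega_p$, by going up vertically from $o_+$. This is impossible, since of two disjoint essential loops one separates the other from the upper end.

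Hence $c$ passes within $1/2$ of $o_+$. So a conjugate of $x$ lies in $B_{T+1}(\tilde o_+)\setminus\langle a\rangle$, where $\tilde o_+\in K_a$ is a fixed lift of $o_+$. By Lemma \ref{lem:local}, the number of thin curves of length at most $T$ is at most
\[
3(g-1)\big(1+2\cdot1792\,e^{T+5/4}\big)\leq4\cdot10^4\,(g-1)e^T.\qedhere
\]
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{th:main} via crossings}
Without a bound on the area, we cannot cover the thick part by a controlled number of balls. We use instead the fact that many curves must cross many times.

Two maximal cyclic subgroups of $G$ are \emph{linked} if their pairs of fixed points separate each other on the circle at infinity. For a finite set $\mathcal C$ of curves, let $\operatorname{cr}(\mathcal C)$ be the number of $G$-orbits of unordered linked pairs of subgroups representing curves of $\mathcal C$. Up to constants, the next lemma is due to Hubard and Parlier \cite[Theorem 1.2]{HP25}. We include their argument, with uniformization in place of circle packings.

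\begin{lemma}\label{lem:crossing}
If $\mathcal C$ consists of $M=(g-1)e^t$ curves with $t>7$, then
\[
e^t(t-7)^2\leq64\pi\Big(1+\frac{\operatorname{cr}(\mathcal C)}{M}\Big).
\]
\end{lemma}

\begin{proof}
Represent the curves by geodesics of some hyperbolic metric, perturb them into general position, and add a small kink to each. Their union is a $4$-valent graph with $V=\operatorname{cr}(\mathcal C)+M$ vertices and $2V$ edges. Give a regular neighborhood of this graph a flat metric made of a unit square for each vertex and a rectangle of width $1$ and length $\varepsilon$ for each edge. Each curve is then the core of an immersed flat cylinder of width $1$.

Extend this metric to $\Sigma$, and let $\rho$ be the factor by which lengths must be multiplied to get the conformal hyperbolic metric. Average the hyperbolic length over the parallel circles of each cylinder. The cylinders cover each square twice and each rectangle once, so the Cauchy--Schwarz inequality gives
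\[
\Big(\sum_{\gamma\in\mathcal C}\ell_{\rm hyp}(\gamma)\Big)^2\leq(4+2\varepsilon)V\int_\Sigma\rho^2=(4+2\varepsilon)V\cdot4\pi(g-1).
\]
By Buser's theorem at most $M/e$ curves have hyperbolic length at most $t-7$. So the sum is at least $M(t-7)/2$, and we conclude by letting $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{prop:thick}
There are at most $12\cdot10^4\,(g-1)e^T$ thick curves of length at most $T$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the set of these curves, which we assume non-empty, and write $M=(g-1)e^t$ for its cardinality. Cut each $c_\gamma$, $\gamma\in\mathcal C$, into at most $T+1$ arcs of length at most $1$, and choose one lift of each arc.

Let $\sigma$ be one of these lifted arcs and $o$ its midpoint. Consider the lifts of the geodesics $c_\gamma$, $\gamma\in\mathcal C$, that meet $\sigma$. Each corresponds to a maximal cyclic subgroup, and we let $X_\sigma$ consist of one generator of each of these subgroups. For $x\in X_\sigma$ define a path $P_x$ from $o$ to $xo$ by following $\sigma$ to the lift, then the lift for one period, and then $x\sigma$. This path has length at most $T+1$ and contains no thin point. In particular $X_\sigma\subset B_{T+1}(o)$.

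Suppose that $x$ and $xa^m$ both belong to $X_\sigma$, with $a$ primitive and $m\geq1$. Then $x^{-1}(P_x\cup P_{xa^m})$ is a path from $o$ to $a^mo$, of length at most $2(T+1)$ and without thin points. Lemma \ref{lem:annulus}(i) gives $m<4(T+1)$. So a cyclic coset contains at most $5(T+1)$ elements of $X_\sigma$, and Theorem \ref{th:cosets}(a) yields
\[
|X_\sigma|\leq210\,(T+1)\,e^{T+1}.
\]

Lifts corresponding to linked subgroups must intersect. After a translation by $G$, an intersection point lies on one of the chosen arcs $\sigma$ of the first lift, and the second lift is then given by an element of $X_\sigma$. Hence
\[
\operatorname{cr}(\mathcal C)\leq\sum_\sigma|X_\sigma|\leq210\,M\,(T+1)^2e^{T+1}.
\]
If $t<T+8$ there is nothing to prove. Otherwise $t-7\geq T+1$, and Lemma \ref{lem:crossing} gives
\[
e^t(T+1)^2\leq64\pi\cdot211\,(T+1)^2e^{T+1}.
\]
The factors $(T+1)^2$ cancel, and $64\pi\cdot211\cdot e<12\cdot10^4$.
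\end{proof}

Since $16\cdot10^4<e^{12}$, Propositions \ref{prop:thin} and \ref{prop:thick} prove the upper bound in Theorem \ref{th:main}.

\subsection{On the optimality of the inequality, and its extension to currents}
The remaining statements come from metric graphs. We no longer normalize the entropy. We will use that $h(\Sigma)=\lim\frac1T\log N(T)$ for every metric \cite{CK02}.

\begin{lemma}\label{lem:graph}
Let $\Gamma$ be the $1$-skeleton of a cell decomposition of $\Sigma$, with a positive length assigned to each edge. Let $\ell_\Gamma(\gamma)$ be the least length of an edge loop representing $\gamma$. For every $\varepsilon>0$ there is a Riemannian metric on $\Sigma$ with $\ell_\Gamma\leq\ell\leq(1+\varepsilon)\ell_\Gamma$.
\end{lemma}

\begin{proof}
Let $\Sigma_0$ be obtained by removing a small open disc from the interior of each face. In $\Sigma_0$ choose disjoint strips around the arcs dual to the edges. On the strip dual to $e$, choose a smooth function $f_e$ which is constant near each of the two long sides and increases along $e$ from $0$ to the length of $e$. Extend $\sum_e df_e^2$ from $\Sigma_0$ to a smooth non-negative quadratic form $q$ on $\Sigma$. Fix a metric $q_0$, and a smooth function $\psi\geq0$ which vanishes on $\Gamma$ and is positive on the closed discs. Consider the metric $q+(\eta+\Lambda\psi)q_0$.

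For small $\eta>0$, each edge has at most $1+\varepsilon$ times its assigned length, which gives the upper bound. For large $\Lambda$, any path from $\Gamma$ to a disc is longer than the perimeter of any face, so shortest representatives stay in $\Sigma_0$. A loop in $\Sigma_0$ is homotopic to the edge loop dual to the strips it crosses, and is at least as long. This gives the lower bound.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:main}]
For $t\leq4$, take a hyperbolic metric with $3g-3$ curves of length at most $t$. For $t>4$, set $\beta=t-2$ and define $\alpha>0$ by $(e^\alpha-1)(e^\beta-1)=4$. Then $\alpha\leq e^{4-t}$ and
\[
\frac1{1+e^\alpha}+\frac1{1+e^\beta}=\frac12 .
\]
By \cite[Lemma 5]{BM23}, this equation means that a wedge of two circles $a$ and $b$ of lengths $\alpha$ and $\beta$ has entropy $1$.

Embed $g$ copies of this wedge as spines of disjoint one-holed tori in $\Sigma$. Complete them to the $1$-skeleton $\Gamma$ of a cell decomposition, giving length $R$ to each new edge. The entropy of a metric graph is less than $s$ exactly when its non-backtracking edge matrix, weighted by $e^{-s\,\mathrm{length}}$, has spectral radius less than $1$, see \cite{Lim08}. By continuity of the spectral radius, $h(\Gamma)\leq1+\varepsilon$ for large $R$. The metric given by Lemma \ref{lem:graph} then satisfies $h(\Sigma)\leq h(\Gamma)\leq1+\varepsilon$.

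In each torus consider the classes $a^ib$ with $0\leq i\leq1/\alpha$. Their homology classes show that they are distinct curves, and there are at least $g\,e^{t-4}$ of them in total. Each satisfies $h(\Sigma)\ell\leq(1+\varepsilon)^2(t-1)$, which is at most $t$ for small $\varepsilon$.
\end{proof}

\begin{remark}\label{rem:cosets}
In the same wedge, the loops $a^iba^j$ with $0\leq i,j\leq1/\alpha$ have length at most $t$, and there are at least $e^{2t-8}$ of them. So cosets cannot be replaced by elements in Theorem \ref{th:cosets}, and Theorem \ref{th:main} does not follow from a count of based loops.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:currents}]
By \cite{Bon88}, weighted finite sums of curves are dense among currents, the intersection form is continuous, and the space of projective currents is compact. So there is such a sum $\mu'$ for which $i(\mu',\cdot)/i(\mu,\cdot)$ is uniformly as close to $1$ as we wish. As $\mu'$ is filling, its hyperbolic geodesic representatives cut $\Sigma$ into discs. Let $\Gamma$ be the dual graph, where the length of an edge is the weight of the geodesic it crosses. Then $\ell_\Gamma=i(\mu',\cdot)$.

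By Lemma \ref{lem:graph}, for every $\theta>1$ there is a Riemannian metric with $\theta^{-1}i(\mu,\cdot)\leq\ell\leq\theta\, i(\mu,\cdot)$. Its entropy is at most $\theta h(\mu)$. Thus $N_\mu(T)\leq N(\theta T)\leq(g-1)e^{\theta^2h(\mu)T+12}$, and we let $\theta\to1$.
\end{proof}

\section{A Bridgeman-type inequality for surfaces with boundary}\label{sec:arcs}

A maximal system of disjoint arcs in $S$ has $3|\chi(S)|$ elements. To prove Theorem \ref{th:arcs} we build a random system of non-crossing arcs in the universal cover, and we show that the same bound holds on average.

\subsection{A random system of arcs}
Let $Y$ be the universal cover of the double $S'$, and let $\tilde S\subset Y$ be a component of the preimage of $S$. It is a universal cover of $S$, with deck group $G=\pi_1S$. Denote its boundary lines by $W_i$, $i\in I$. The set $I$ is cyclically ordered, and two pairs in $I$ are \emph{linked} if their four elements are distinct and alternate.

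The group $G$ acts freely on pairs $\{i,j\}$ with $i\neq j$, and $\mathcal O(S)$ is indexed by the orbits of ordered pairs. Choose equivariantly a shortest arc $c_{ij}=c_{ji}$ in $\tilde S$ between $W_i$ and $W_j$, and let $\ell_{ij}$ be its length. Arcs of linked pairs intersect.

Fix $s>h(S')$. Let $\Omega\subset Y$ be the preimage of an interior point of $S$ and of its mirror image in $S'$. Let $Y_i$ be the side of $W_i$ opposite to $\tilde S$, and for $z\in\tilde S$ set
\[
u_i(z):=\sum_{y\in\Omega\cap Y_i}e^{-s\,d(z,y)}.
\]
These functions are positive and finite, they are permuted by $G$, and $\log u_i$ is $s$-Lipschitz. The symmetry of $S'$ lifts to an isometry of $Y$ that fixes $W_i$ pointwise, preserves $\Omega$, and sends the disjoint sets $Y_j$, $j\neq i$, into $Y_i$. Therefore
\begin{equation}\label{eq:wall}
\sum_{j\neq i}u_j\leq u_i\quad\text{on }W_i .
\end{equation}

The next construction is inspired by ideal Poisson--Voronoi tessellations \cite{BCP22,DCELU26}: we keep an arc when the cell of one of its ends beats all the remaining cells along it.

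\begin{proposition}\label{prop:random}
There is a random set of pairs in $I$, with $G$-invariant law, that contains no two linked pairs and contains each pair $\{i,j\}$ with probability at least $2/(1+e^{s\ell_{ij}})$.
\end{proposition}

\begin{proof}
Let $(E_k)_{k\in I}$ be independent exponential variables of rate $1$. Given $\{i,j\}$, let $p\in W_i$ and $q\in W_j$ be the endpoints of $c_{ij}$. Set $w=e^{-s\ell_{ij}}$, $\alpha=u_i(p)$, $\beta=u_j(q)$, and
\[
R_p=\inf_{k\neq i,j}\frac{E_k}{u_k(p)},\qquad R_q=\inf_{k\neq i,j}\frac{E_k}{u_k(q)} .
\]
We select $\{i,j\}$ if $E_i<\alpha wR_q$ or $E_j<\beta wR_p$. The law of the selected set is $G$-invariant.

Let $z\in c_{ij}$ be at distance $t$ from $p$ along the arc. Then $u_i(z)\geq\alpha e^{-st}$ and $u_k(z)\leq u_k(q)e^{-st}/w$. So the condition $E_i<\alpha wR_q$ implies $E_i/u_i(z)<E_k/u_k(z)$ for all $k\neq i,j$. By symmetry, every selected pair satisfies
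\[
\min\Big(\frac{E_i}{u_i},\frac{E_j}{u_j}\Big)<\frac{E_k}{u_k}\quad\text{on }c_{ij},\text{ for all }k\neq i,j.
\]
Two linked pairs cannot both satisfy this at a common point of their arcs.

The variables $R_p$ and $R_q$ are exponential with rates $r_p=\sum_{k\neq i,j}u_k(p)$ and $r_q=\sum_{k\neq i,j}u_k(q)$. Since $u_j(p)\geq\beta w$ and $u_i(q)\geq\alpha w$, inequality \eqref{eq:wall} gives
\[
0<r_p\leq\alpha-\beta w,\qquad 0<r_q\leq\beta-\alpha w .
\]
Hence
\[
\theta:=\frac{\alpha w}{r_q}+\frac{\beta w}{r_p}\geq\sum_{n\geq1}\Big(\frac{\alpha^n}{\beta^n}+\frac{\beta^n}{\alpha^n}\Big)w^n\geq\frac{2w}{1-w}.
\]
The pair $(R_p,R_q)$ is independent of $(E_i,E_j)$, so $\{i,j\}$ fails to be selected with probability $\mathbb E[e^{-\alpha wR_q-\beta wR_p}]$. Now $\alpha wR_q+\beta wR_p$ is a convex combination of $\theta r_qR_q$ and $\theta r_pR_p$, where $r_qR_q$ and $r_pR_p$ are exponential of rate $1$. By convexity this probability is at most $1/(1+\theta)\leq(1-w)/(1+w)$. So the pair is selected with probability at least $2w/(1+w)$.
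\end{proof}

\subsection{Proof of Theorem \ref{th:arcs} via a cusped hyperbolic metric}
We decompose a unit tangent bundle, as in Bridgeman's proof \cite{Bri11}. Give the interior of $S$ an auxiliary complete hyperbolic metric of finite area. Its unit tangent bundle has volume $4\pi^2|\chi(S)|$. The set $I$ is identified, equivariantly and preserving the cyclic order, with the set of parabolic points in $\partial\mathbb H^2$. An ordered pair thus becomes an oriented geodesic $\eta$. We write $\ell_\eta$ for the corresponding length $\ell_{ij}$ in the original metric.

Fix a family $\mathcal E$ of such geodesics which consists of finitely many $G$-orbits and is closed under reversal. It is locally finite in $\mathbb H^2$. Keep only the selected geodesics that belong to $\mathcal E$; up to reversal they are pairwise disjoint. For $\eta\in\mathcal E$ and a unit vector $v$, let $f_\eta(v)$ be the probability that $\eta$ is the first selected geodesic crossed by the ray of $v$, and is reached from its left. Then $\sum_\eta f_\eta\leq1$ and $f_{x\eta}(xv)=f_\eta(v)$ for $x\in G$. As $G$ acts freely on $\mathcal E$, unfolding gives
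\[
\sum_{\eta\in\mathcal E/G}\int_{T^1\mathbb H^2}f_\eta\leq4\pi^2|\chi(S)| .
\]

When $\eta$ is selected, the complementary region on its left is convex and bounded by complete geodesics. So it contains the interior of an ideal triangle with side $\eta$. The unit vectors based in this triangle have volume $2\pi^2$, and by symmetry one third of them leave it through $\eta$. By Fubini's theorem and Proposition \ref{prop:random},
\[
\int_{T^1\mathbb H^2}f_\eta\geq\frac{2\pi^2}{3}\cdot\frac{2}{1+e^{s\ell_\eta}} .
\]
Therefore $\sum_{\eta\in\mathcal E/G}1/(1+e^{s\ell_\eta})\leq3|\chi(S)|$. Letting $s\to h(S')$ and then enlarging $\mathcal E$ proves the inequality.

For optimality, take a hyperbolic metric glued from right-angled hexagons along $3|\chi(S)|$ orthogeodesics of length $\varepsilon$. Then $h(S')=1$, and the series is at least $6|\chi(S)|/(1+e^\varepsilon)$, which tends to $3|\chi(S)|$. \qed

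\subsection{On a McShane-type inequality}
By Theorem \ref{th:main}, the sum of $e^{-s\ell(\gamma)}$ over all curves of $\Sigma$ is at most $e^{12}(g-1)\,s/(s-h(\Sigma))$ for $s>h(\Sigma)$. At $s=h(\Sigma)$ this sum diverges, but the sum over simple curves converges. In view of McShane's identity and of Theorem \ref{th:arcs}, one may ask whether the latter sum is bounded by a universal multiple of $g$. The arguments above do not decide this.

\begin{thebibliography}{DCELU26}

\bibitem[ACCS96]{ACCS96} J. Anderson, R. Canary, M. Culler and P. Shalen. Free Kleinian groups and volumes of hyperbolic 3-manifolds. \textit{J. Differential Geom.}, 43:738--782, 1996.

\bibitem[BF23]{BF23} F. Balacheff and D. Fisac. A Basmajian-type inequality for Riemannian surfaces. arXiv:2311.03182, 2023.

\bibitem[BM23]{BM23} F. Balacheff and L. Merlin. A curvature-free $\log(2k-1)$ theorem. \textit{Proc. Amer. Math. Soc.}, 151:2429--2434, 2023.

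\bibitem[Bas93]{Bas93} A. Basmajian. The orthogonal spectrum of a hyperbolic manifold. \textit{Amer. J. Math.}, 115:1139--1159, 1993.

\bibitem[BP26]{BP26} A. Basmajian and H. Parlier. The entropy spectrum of hyperbolic surfaces. arXiv:2608.20143, 2026.

\bibitem[Bau67]{Bau67} B. Baumslag. Residually free groups. \textit{Proc. London Math. Soc. (3)}, 17:402--418, 1967.

\bibitem[Bau62]{Bau62} G. Baumslag. On generalised free products. \textit{Math. Z.}, 78:423--438, 1962.

\bibitem[BCGS17]{BCGS17} G. Besson, G. Courtois, S. Gallot and A. Sambusetti. Curvature-free Margulis lemma for Gromov-hyperbolic spaces. arXiv:1712.08386, 2017.

\bibitem[Bon88]{Bon88} F. Bonahon. The geometry of Teichm\"uller space via geodesic currents. \textit{Invent. Math.}, 92:139--162, 1988.

\bibitem[Bri11]{Bri11} M. Bridgeman. Orthospectra of geodesic laminations and dilogarithm identities on moduli space. \textit{Geom. Topol.}, 15:707--733, 2011.

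\bibitem[BCP22]{BCP22} T. Budzinski, N. Curien and B. Petri. On Cheeger constants of hyperbolic surfaces. arXiv:2207.00469, 2022.

\bibitem[Bus92]{Bus92} P. Buser. \textit{Geometry and spectra of compact Riemann surfaces}. Progress in Mathematics 106, Birkh\"auser, 1992.

\bibitem[But13]{But13} J. O. Button. Explicit Helfgott type growth in free products and in limit groups. \textit{J. Algebra}, 389:61--77, 2013.

\bibitem[Coo93]{Coo93} M. Coornaert. Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov. \textit{Pacific J. Math.}, 159:241--270, 1993.

\bibitem[CK02]{CK02} M. Coornaert and G. Knieper. Growth of conjugacy classes in Gromov hyperbolic groups. \textit{Geom. Funct. Anal.}, 12:464--478, 2002.

\bibitem[CK04]{CK04} M. Coornaert and G. Knieper. An upper bound for the growth of conjugacy classes in torsion-free word hyperbolic groups. \textit{Internat. J. Algebra Comput.}, 14:395--401, 2004.

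\bibitem[DCELU26]{DCELU26} M. D'Achille, N. Curien, N. Enriquez, R. Lyons and M. \"Unel. Ideal Poisson--Voronoi tessellations on hyperbolic spaces. \textit{Ann. Probab.}, 54:846--891, 2026.

\bibitem[DS20]{DS20} T. Delzant and M. Steenbock. Product set growth in groups and hyperbolic geometry. \textit{J. Topol.}, 13:1183--1215, 2020.

\bibitem[HP25]{HP25} A. Hubard and H. Parlier. Crossing number inequalities for curves on surfaces. arXiv:2504.00916, 2025.

\bibitem[Hub59]{Hub59} H. Huber. Zur analytischen Theorie hyperbolischer Raumformen und Bewegungsgruppen. \textit{Math. Ann.}, 138:1--26, 1959.

\bibitem[Lim08]{Lim08} S. Lim. Minimal volume entropy for graphs. \textit{Trans. Amer. Math. Soc.}, 360:5089--5100, 2008.

\bibitem[Man79]{Man79} A. Manning. Topological entropy for geodesic flows. \textit{Ann. of Math. (2)}, 110:567--573, 1979.

\bibitem[MZ19]{MZ19} G. Martone and T. Zhang. Positively ratioed representations. \textit{Comment. Math. Helv.}, 94:273--345, 2019.

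\bibitem[Pat76]{Pat76} S. J. Patterson. The limit set of a Fuchsian group. \textit{Acta Math.}, 136:241--273, 1976.

\bibitem[Raz14]{Raz14} A. Razborov. A product theorem in free groups. \textit{Ann. of Math. (2)}, 179:405--429, 2014.

\bibitem[Saf11]{Saf11} S. R. Safin. Powers of sets in free groups. \textit{Sb. Math.}, 202:1661--1666, 2011.

\end{thebibliography}
\end{document}
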